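\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{problem}{Problem}

\begin{document}

\title{\bf Eigenvalues and cycles of consecutive lengths:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{120mm}
\small\noindent{\bf Abstract:}
Li and Ning proved that, for $0<\varepsilon<\frac14$ and large $n$, an
$n$-vertex graph with spectral radius greater than
$\sqrt{\lfloor n^2/4\rfloor}$ has cycles of all lengths from $3$ to
$(\frac14-\varepsilon)n$. We give a one-page proof, valid for every $n$, which
reaches length $\frac n4-2$. Its only tools are the row-sum bound for the
spectral radius and the classical Erd\H{o}s--Gallai theorem on long cycles.
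Odd and even lengths are obtained together, from a single path.
\end{minipage}
\end{center}

The subject of this note is a theorem of Li and Ning \cite{LN23} on eigenvalues
and cycle lengths. All graphs are finite and simple. We write $V(G)$, $|G|$,
$e(G)$ and $\rho(G)$ for the vertex set, the order, the number of edges and the
adjacency spectral radius of a graph $G$. The neighborhood of a vertex $v$ is
$N_G(v)$, and its degree is $d_G(v)$. The length of a path is its number of
edges.

By Bondy's theorem \cite{B71}, a hamiltonian graph with $n$ vertices and more
than $\frac{n^2}{4}$ edges is pancyclic. Without hamiltonicity, the same number
of edges still forces all cycle lengths from $3$ to
$\lfloor\frac{n+3}{2}\rfloor$; see Bollob\'as \cite{B78}. Nikiforov asked what
remains true under the corresponding spectral condition.

\begin{problem}[Nikiforov \cite{N08}]\label{Prob}
Find the largest $C$ such that, for each $\varepsilon>0$ and all large $n$, the
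condition $\rho(G)>\sqrt{\lfloor n^2/4\rfloor}$ forces an $n$-vertex graph $G$
to contain $C_\ell$ for all integers $\ell\in[3,(C-\varepsilon)n]$.
\end{problem}

Nikiforov \cite{N08} showed that $\frac1{320}\leq C\leq\frac{3-\sqrt5}{2}$. The
lower bound was raised to $\frac1{160}$ by Ning and Peng \cite{NP20}, to
$\frac17$ by Zhai and Lin \cite{ZL23}, to $\frac14$ by Li and Ning \cite{LN23},
and to $\frac13$ by Zhang \cite{Z24}. Recently, Ning and Zhai \cite{NZ26} proved
that $C=\frac{3-\sqrt5}{2}$. The proof in \cite{LN23} rests on the cycle
theorems of Gould, Haxell and Scott \cite{GHS02} and of Voss and Zuluaga
\cite{VZ77}, on an inequality of Sun and Das \cite{SD20}, and on Nikiforov's
theorem for the short odd cycles. Zhang combines this machinery with a graph
decomposition (see the account in \cite{NZ26}), while Ning and Zhai use the
regularity lemma and connected matchings.

Our aim is to prove the theorem of Li and Ning without any of these tools.

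The starting point is known. Nikiforov \cite{N10} found even cycles through a
vertex $u$ by estimating the degree sum over $N_G(u)$ and seeking paths with both
ends in $N_G(u)$. Zhai and Lin \cite{ZL23} worked with the same sum. They
observed that it is at most $\lfloor n^2/4\rfloor$ when $N_G(u)$ is independent,
and they used edges inside $N_G(u)$ to obtain odd cycles. What we add is an
averaging step that places such an edge and a long cycle in the same component of
an auxiliary graph. One path then supplies all the lengths.

\begin{thm}\label{Thm:Main}
Every graph $G$ on $n$ vertices with $\rho(G)>\sqrt{\lfloor n^2/4\rfloor}$
contains $C_\ell$ for each integer $\ell\in[3,\frac n4-2]$. In particular, if
$0<\varepsilon<\frac14$ and $n\geq 2/\varepsilon$, then $G$ contains $C_\ell$ for
each integer $\ell\in[3,(\frac14-\varepsilon)n]$.
\end{thm}

The second assertion is the main theorem of \cite{LN23}, with
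$N(\varepsilon)=\lceil 2/\varepsilon\rceil$. It follows from the first because
$\varepsilon n\geq2$.

Two standard results are needed.

\begin{theoremA}[Erd\H{o}s and Gallai \cite{EG59}]\label{Thm:EG}
Let $k\geq2$ be an integer. A graph with $m\geq1$ vertices and more than
$\frac{k(m-1)}{2}$ edges has a cycle of length at least $k+1$.
\end{theoremA}

\begin{theoremA}[Favaron, Mah\'eo and Sacl\'e \cite{FMS93}]\label{Thm:Row}
Every graph $G$ has a vertex $u$ with $\sum_{v\in N_G(u)}d_G(v)\geq\rho^2(G)$.
\end{theoremA}

Theorem \ref{Thm:Row} is just the statement that the largest eigenvalue of the
square of the adjacency matrix is at most its largest row sum.

The following lemma turns one long cycle into paths of all shorter lengths. It is
an easy relative of the lemma on cycles with a chord used by Bondy and Simonovits
\cite{BS74} and by Verstra\"ete \cite{V00}.

\begin{lem}\label{Lem:Path}
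Let $F$ be a connected graph, and let $A\subseteq V(F)$ contain at least one end
of every edge. Suppose that $pq$ is an edge with $p,q\in A$, and that $F-p$ has a
cycle $D$. Then, for each integer $t\in[1,|D|-1]$, there is a path of length $t$
in $F$ with both ends in $A$.
\end{lem}

\begin{proof}
Let $Q$ be a shortest path in $F$ from $\{p,q\}$ to $V(D)$; it is the single
vertex $q$ if $q\in V(D)$. Write $\{p,q\}=\{v_0,v_1\}$, where $Q$ starts at
$v_1$. Since $Q$ is shortest and $p\notin V(D)$, the vertex $v_0$ lies on neither
$Q$ nor $D$, and $Q$ meets $D$ only in its last vertex. Go from $v_0$ to $v_1$,
then along $Q$, and then around $D$ until all its vertices have been visited.
This gives a path $v_0v_1\cdots v_m$ with $m\geq|D|$ and $v_0,v_1\in A$.

The edge $v_tv_{t+1}$ has an end in $A$. Hence $v_0v_1\cdots v_t$ or
$v_1v_2\cdots v_{t+1}$ is the required path.
\end{proof}

We can now prove the theorem.

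\medskip
\noindent{\bf Proof of Theorem \ref{Thm:Main}.}
Fix an integer $\ell\in[3,\frac n4-2]$. By Theorem \ref{Thm:Row}, there is a
vertex $u$ for which $\sum_{v\in N_G(u)}d_G(v)$ exceeds $\lfloor n^2/4\rfloor$.
Being an integer, this sum exceeds $\frac{n^2}{4}$.

Let $H$ be obtained from $G-u$ by deleting every edge that has no end in
$N_G(u)$. The orders of the components of $H$ add up to $n-1$. By averaging, $H$
has a component $F$ such that, with $h:=|F|$ and $A:=N_G(u)\cap V(F)$,
\begin{equation}\label{Eq:Average}
s:=\sum_{v\in A}d_G(v)>\frac{n^2}{4(n-1)}\,h.
\end{equation}
Every edge of $F$ has an end in $A$, and $d_G(v)=d_F(v)+1$ for all $v\in A$.

If $A$ were independent, we would have
$$s\leq|A|(h-|A|+1)\leq\frac{(h+1)^2}{4}\leq\frac{n^2}{4(n-1)}\,h,$$
because $1\leq h\leq n-1$ and $(z+1)^2/z$ is increasing for $z\geq1$. This
contradicts \eqref{Eq:Average}. So $F$ has an edge $pq$ with $p,q\in A$.

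Next, $2e(F)\geq\sum_{v\in A}d_F(v)\geq s-h$ and $d_F(p)<h$. Thus
\eqref{Eq:Average} gives
$$2e(F-p)>s-3h>\Big(\frac n4-3\Big)h\geq(\ell-1)h.$$
By Theorem \ref{Thm:EG}, $F-p$ has a cycle of length at least $\ell$. By Lemma
\ref{Lem:Path}, $F$ has a path of length $\ell-2$ with both ends in $A$. Joining
its ends to $u$, we obtain a $C_\ell$ in $G$. \hfill\rule{4pt}{8pt}

\bigskip
\noindent{\bf Note added}

\medskip
The argument does not reach the sharp constant of \cite{NZ26}. However, with
eigenvector weights it also gives Zhang's bound $C\geq\frac13$, in a form valid
for every $n$. The idea of bounding the spectral radius through the maximum
average degree appears in \cite{Z24}. Nothing below is needed for Theorem
\ref{Thm:Main}.

\begin{thm}\label{Thm:Third}
Every graph $G$ on $n$ vertices with $\rho(G)>\sqrt{\lfloor n^2/4\rfloor}$
contains $C_\ell$ for each integer $\ell\in[3,\frac n3-3]$.
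\end{thm}

\begin{proof}
Fix $\ell$, and note that $\rho:=\rho(G)>\frac{n-1}{2}$. Take a nonnegative
eigenvector $x$ for $\rho$ whose largest entry is $x_u=1$, and define $H$ from
$u$ as before. Since $\sum_{v\in N_G(u)}x_v=\rho$, some component $F$ of $H$
satisfies
$$X:=\sum_{v\in A}x_v\geq\frac{\rho h}{n-1}>\frac h2,$$
where $A$, $h$ and $s$ are defined from $F$ as before. Moreover,
\begin{equation}\label{Eq:Weighted}
s\geq\sum_{v\in A}\sum_{w\in N_G(v)}x_w=\rho X>\frac{\lfloor n^2/4\rfloor}{n-1}\,h.
\end{equation}
If $A$ is independent, then $s\leq\lfloor(h+1)^2/4\rfloor$. This contradicts
\eqref{Eq:Weighted} directly when $h=n-1$. When $h\leq n-2$, it gives
$\frac sh\leq\frac{h+3}{4}\leq\frac{n+1}{4}\leq\frac{\lfloor n^2/4\rfloor}{n-1}$,
again a contradiction. So $F$ has an edge $pq$ with $p,q\in A$. By Lemma
\ref{Lem:Path}, it suffices to find a cycle of length at least $\ell$ in $F-p$.

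Suppose there is none, and set $r:=\frac{\ell+1}{2}$. Applying Theorem
\ref{Thm:EG} in $F-p$ and adding the edges at $p$, we get $e(F[S])\leq r|S|$ for
all $S\subseteq V(F)$. In the double sum in \eqref{Eq:Weighted}, the edges at $u$
contribute $|A|\leq h$. An edge $vw$ inside $A$ contributes
$x_v+x_w\leq1+\min\{x_v,x_w\}$, and any other edge of $F$ contributes at most
$1$. With $A_t:=\{v\in A:x_v>t\}$, the sum of these minima is
$$\int_0^1e(F[A_t])\,dt\leq r\int_0^1|A_t|\,dt=rX.$$
Therefore $\rho X\leq h+rh+rX<(3r+2)X$. Hence $n-1<2\rho<3\ell+7$, contrary to
$\ell\leq\frac n3-3$.
\end{proof}

\end{document}
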